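\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[An elementary proof of the Daugavet property]
{An elementary proof of the Daugavet property of Banach algebras of
holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of M.~Jung that the algebras
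$\A_u$, $\A_\infty$ and $\Ho^\infty$ on the open unit ball of a complex
Banach space have the Daugavet property and that their duals have no
weak$^*$-strongly exposed points. Both statements follow from one lemma,
which is proved with two explicit rational formulas and a geometric series.
The argument works on every bounded domain. It uses no spectrum, no boundary
theory of uniform algebras, no measures and no maximum principle. As a
byproduct, we obtain a direct proof of P.~Wojtaszczyk's theorem on uniform
algebras without nontrivial idempotents.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $E\neq\{0\}$ is a complex Banach space, $B_E$ and
$\overline{B}_E$ are its open and closed unit balls, and $\T$ is the unit
circle. The letter $V$ stands for a nonempty bounded connected open subset
of $E$. We write $\Ho^\infty(V)$ for the Banach algebra of bounded
holomorphic functions $V\to\C$ with the supremum norm. Its uniformly
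continuous elements form the closed subalgebra $\A_u(V)$, and those having a
continuous extension to $\overline V$ form the closed subalgebra
$\A_\infty(V)$. On each of these algebras, the evaluation $\delta_x$ at a
point $x\in V$ is a functional of norm one.

Our starting point is the main result of M.~Jung
\cite[Theorem 2.1 and Corollary 2.3]{Jung}: if $V=B_E$, or more generally if
$V$ is convex and balanced, then the duals of the three algebras have no
weak$^*$-strongly exposed points, and the algebras have the Daugavet
property. In \cite{Jung}, the first assertion is proved by means of the
Gleason metric on the spectrum. The second is then deduced through the
Gelfand transform, the Choquet boundary and the $L$-structure of the dual.
The Daugavet property can also be obtained from general theorems on uniform
algebras \cite{LT,Werner,Wo}, which we discuss in Section~\ref{sec:main}.
Every such proof that we know relies on the theory of the Choquet boundary.
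Our aim is to do without it, by working only at points of $V$ and writing
down the test functions explicitly.

The paper is arranged as follows. In Section~\ref{sec:main} we construct
sequences of evaluations which satisfy
$\|\delta_{x_n}+\varphi\|\to1+\|\varphi\|$ for every functional $\varphi$
(see Lemma~\ref{lem:main}). The two assertions of Jung follow in a few lines
each, with no convexity assumption on $V$ (see Theorem~\ref{thm:exposed} and
Corollary~\ref{cor:DP}). These three proofs quote no result from the
literature. Section~\ref{sec:uniform}, which is not needed for them, shows
that the same functions prove Wojtaszczyk's result on weakly compact
operators (see Proposition~\ref{prop:Wo}). The results of \cite{Jung} on
norm attainment and reflexivity are independent of this topic and are not
considered here.

\section{Weak$^*$-strongly exposed points and the Daugavet property}
\label{sec:main}

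In this section, $\A$ is any one of $\A_u(V)$, $\A_\infty(V)$ and
$\Ho^\infty(V)$. Let us first collect what will be used about it. It is an
algebra of bounded continuous functions on a connected set. It contains the
constants and a nonconstant function, for instance a nonzero element of
$E^*$. Moreover,
\begin{equation}\label{eq:inverse}
u\in\A\ \text{ and }\ \inf_V\re u>0
\quad\Longrightarrow\quad 1/u\in\A,
\end{equation}
because $z\mapsto1/z$ is bounded, holomorphic and Lipschitz on every
half-plane $\re z\geq c>0$. We also note that, for a complex number
$w\neq0$,
\begin{equation}\label{eq:halfplane}
|1-1/w|\leq1\iff|w-1|\leq|w|\iff\re w\geq1/2.
\end{equation}

The plan goes back to I.~K.~Daugavet \cite{Daugavet}: change a function near
a well chosen point, in such a way that a given functional hardly notices.
For versions of it in uniform algebras, see \cite{LT,NW,Wo}. The difficulty
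for holomorphic functions is to make the change without leaving the unit
ball. We make it in the half-plane \eqref{eq:halfplane}, where any function
with nonnegative real part may be added freely. Passing between the ball and
a half-plane is itself a classical device; see, for instance, the Cayley and
$\mathfrak F$-transforms in \cite[Section 2]{BR}.

\begin{lemma}\label{lem:main}
Let $f\in\A$ with $\|f\|=1$. Then there exist $\theta\in\T$ and a sequence
$(x_n)$ in $V$ such that $f(x_n)\to\theta$ and
\[
\lim_{n\to\infty}\|\delta_{x_n}+\varphi\|=1+\|\varphi\|
\quad\text{for every }\varphi\in\A^*.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is not constant, since a sequence which works for
some nonconstant function also works for the constant ones. Take
$\theta\in\T\cap\overline{f(V)}$ and put $p=1-\bar\theta f$. Then
$\re p\geq0$, $\inf_V|p|=0$ and $p\not\equiv0$. As $V$ is connected, $|p|$
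takes arbitrarily small positive values. So we can choose $x_n\in V$ such
that the numbers $t_n=|p(x_n)|$ satisfy $0<t_{n+1}\leq t_n/2$. In
particular, $f(x_n)\to\theta$.

By \eqref{eq:inverse}, the functions
\[
b_n=\frac{t_n\,p}{(t_n+p)^2}
\]
belong to $\A$. We claim that
\begin{equation}\label{eq:b}
\re b_n\geq0,\qquad b_n(x_n)\geq\frac14,\qquad
\sum_{n=1}^\infty|b_n|\leq4\ \text{ on }V.
\end{equation}
Where $p$ vanishes, so does every $b_n$. At the other points,
$1/b_n=2+p/t_n+t_n/p$ has positive real part, and its value at $x_n$ is
$2+2\re p(x_n)/t_n\in[2,4]$. Also $|t_n+p|\geq\max\{t_n,|p|\}$, so that
\[
\sum_{n=1}^\infty|b_n|\leq
\sum_{n:\,t_n\leq|p|}\frac{t_n}{|p|}+\sum_{n:\,t_n>|p|}\frac{|p|}{t_n}.
\]
Each sum on the right, read from its largest term, is dominated by
$1+\frac12+\frac14+\cdots$. This proves \eqref{eq:b}.

Now fix $M>0$ and $g\in\A$ with $\|g\|<1$, and put
\[
G=\frac1{1-g},\qquad h_n=1-\frac1{G+Mb_n}.
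\]
Since $g=1-1/G$, we get from \eqref{eq:halfplane} that
$\re(G+Mb_n)\geq\re G\geq1/2$. Thus $G$ and $h_n$ belong to $\A$ by
\eqref{eq:inverse}, and
\[
|h_n-g|=\frac{M|b_n|}{|G|\,|G+Mb_n|}\leq4M|b_n|.
\]
In view of \eqref{eq:halfplane} and \eqref{eq:b}, we have
\begin{equation}\label{eq:h}
\|h_n\|\leq1,\qquad|1-h_n(x_n)|\leq\frac4M,\qquad
\sum_{n=1}^\infty|h_n-g|\leq16M\ \text{ on }V.
\end{equation}

Finally, let $\varphi\in\A^*$. For suitable $\lambda_n\in\T$ and every
$N\in\N$,
\[
\sum_{n=1}^N|\varphi(h_n-g)|
=\varphi\Big(\sum_{n=1}^N\lambda_n(h_n-g)\Big)\leq16M\|\varphi\|.
\]
Hence $\varphi(h_n)\to\varphi(g)$, and therefore
\[
\liminf_n\|\delta_{x_n}+\varphi\|
\geq\liminf_n\re\big(h_n(x_n)+\varphi(h_n)\big)
\geq1-\frac4M+\re\varphi(g).
\]
The points $x_n$ depend neither on $M$ nor on $g$, and the supremum of the
right-hand side over $M$ and $g$ is $1+\|\varphi\|$. The upper estimate is
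the triangle inequality.
\end{proof}

For a Banach space $X$, a norm one functional $\varphi\in X^*$ is called
\emph{weak$^*$-strongly exposed} if some norm one $f\in X$ with
$\varphi(f)=1$ has the following property: every sequence $(\psi_n)$ in
$\overline B_{X^*}$ with $\re\psi_n(f)\to1$ converges to $\varphi$ in norm.
(Using the open ball, as in \cite{Jung}, gives the same notion: multiply
$\psi_n$ by $1-1/n$.) Interchanging the roles of $X$ and $X^*$ defines the
\emph{strongly exposed} points of $X$. For $V=B_E$, the next result is
\cite[Theorem 2.1]{Jung}.

\begin{theorem}\label{thm:exposed}
Let $V$ be a nonempty bounded connected open subset of $E$, and let $\A$ be
$\A_u(V)$, $\A_\infty(V)$ or $\Ho^\infty(V)$. Then no point of $\A^*$ is
weak$^*$-strongly exposed.
\end{theorem}

\begin{proof}
Let $\varphi\in\A^*$ and $f\in\A$ have norm one, and take $\theta$ and
$(x_n)$ from Lemma~\ref{lem:main}. The norm one functionals
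$\psi_n=\bar\theta\delta_{x_n}$ satisfy $\psi_n(f)\to1$, whereas
$\|\psi_n-\varphi\|=\|\delta_{x_n}-\theta\varphi\|\to2$. So $f$ does not
strongly expose $\varphi$.
\end{proof}

J.~Mujica \cite{Mujica} constructed a closed subspace $G^\infty(E)$ of
$\Ho^\infty(B_E)^*$ whose dual is isometrically $\Ho^\infty(B_E)$ under the
natural pairing. A strongly exposed point of $G^\infty(E)$ would thus be
exposed by some $f\in\Ho^\infty(B_E)$. This space contains all the
evaluations, hence the functionals $\psi_n$ above, and so there is no such
point. By a theorem of R.~R.~Phelps \cite{Phelps}, the closed unit ball of a
space with the Radon--Nikod\'ym property is the closed convex hull of its
strongly exposed points. We therefore recover \cite[Corollary 2.2]{Jung} in
the same way as in that paper.

\begin{cor}
The space $G^\infty(E)$ has no strongly exposed points and fails the
Radon--Nikod\'ym property.
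\end{cor}

A Banach space $X$ has the \emph{Daugavet property} if all bounded rank-one
operators $T\colon X\to X$ satisfy
\begin{equation}\label{eq:DE}
\|I+T\|=1+\|T\|.
\end{equation}
The conclusion of Lemma~\ref{lem:main} is a sequential form of the
description of this property by weak$^*$ slices in \cite[Lemma 2.2]{KSSW},
although we shall not need that description.

The closest earlier result is due to P.~Wojtaszczyk \cite{Wo}, who proved
\eqref{eq:DE} for weakly compact operators on a uniform algebra whose
Choquet boundary has no isolated points. He also observed that this
hypothesis holds when there are no nontrivial idempotents. Since $V$ is
connected, his result applies to the Gelfand transform of $\A$. This is the
shortest way to the next corollary by citation, but the work is then done by
the boundary theory behind it. D.~Werner \cite[Theorem 3.3]{Werner} gave
another proof, based on Hirsberg's theorem that evaluations at points of the
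Choquet boundary span $L$-summands. H.~J.~Lee and H.-J.~Tag \cite{LT} use
instead the Urysohn-type lemma of B.~Cascales, A.~J.~Guirao and V.~Kadets
\cite{CGK}, which provides functions that peak on the Choquet boundary and
take values in a Stolz region. In each case one must both obtain the special
properties of boundary points and show that these points are not isolated.
The formulas for $b_n$ and $h_n$ replace both steps. For convex balanced
$V$, the following is \cite[Corollary 2.3]{Jung}.

\begin{cor}\label{cor:DP}
Let $V$ be a nonempty bounded connected open subset of $E$. Then $\A_u(V)$,
$\A_\infty(V)$ and $\Ho^\infty(V)$ have the Daugavet property.
\end{cor}

\begin{proof}
Write a rank-one operator on $\A$ as $Th=\varphi(h)f$, where $\|f\|=1$ and
$\|\varphi\|=\|T\|$. With $\theta$ and $(x_n)$ as in Lemma~\ref{lem:main},
\[
\|I+T\|\geq\|\delta_{x_n}\circ(I+T)\|
=\|\delta_{x_n}+f(x_n)\varphi\|
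\longrightarrow1+\|\theta\varphi\|=1+\|T\|.
\]
The reverse inequality is trivial.
\end{proof}

\section{Wojtaszczyk's result on uniform algebras}\label{sec:uniform}

In this section, we check that the functions $h_n$ also give a direct proof
of the general result \cite[Corollary 3]{Wo} mentioned above. We use one
standard fact: every weakly compact operator defined on $c_0$ is compact.
Indeed, its adjoint is a weakly compact operator into $\ell_1$, which has
the Schur property.

\begin{proposition}[Wojtaszczyk]\label{prop:Wo}
Let $K$ be a compact Hausdorff space, and let $A$ be a closed subalgebra of
$C(K)$ which contains the constants and a nonconstant function. If $0$ and
$1$ are the only idempotents of $A$, then \eqref{eq:DE} holds for every
weakly compact operator $T\colon A\to A$.
\end{proposition}

\begin{proof}
We first verify that the proof of Lemma~\ref{lem:main} applies to $A$, with
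$K$ in place of $V$. If $u\in A$ and $\re u\geq c>0$, then
$\|1-\eps u\|^2\leq1-2\eps c+\eps^2\|u\|^2<1$ for small $\eps>0$, so the
Neumann series gives \eqref{eq:inverse}. Connectedness was used only to see
that $|p|$ takes arbitrarily small positive values. Suppose that it does
not. Then $Z=p^{-1}(0)$ is a nonempty proper subset of $K$, and $|p|$ is
bounded away from zero off $Z$. The function $q=(1+\bar\theta f)/2$ equals
$1$ on $Z$, and $|q|^2\leq1-|p|^2/4$ by the parallelogram law. Hence the
powers of $q$ converge uniformly to the characteristic function of $Z$. This
is a nontrivial idempotent of $A$, a contradiction.

Now let $T\neq0$ be weakly compact, let $M>0$, and take $g\in A$ with
$\|g\|<1$ and $Tg\neq0$. Choose $\theta$ and $(x_n)$ for $f=Tg/\|Tg\|$, so
that $T(\bar\theta g)(x_n)\to\|Tg\|$. Let $(h_n)$ satisfy \eqref{eq:h} with
$\bar\theta g$ in place of $g$. By the last estimate in \eqref{eq:h}, there
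is a bounded operator $S\colon c_0\to A$ which maps the $n$th unit vector
$e_n$ to $h_n-\bar\theta g$. Since $TS$ is compact and $(e_n)$ is weakly
null, $\|Th_n-T(\bar\theta g)\|\to0$. It follows that
\[
\|I+T\|\geq\limsup_n\re\big(h_n(x_n)+(Th_n)(x_n)\big)
\geq1-\frac4M+\|Tg\|.
\]
Taking the supremum over $M$ and $g$ completes the proof.
\end{proof}

\end{document}
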